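\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\XN}{X^{(N)}}

\title{A short proof of the Bessel and Gamma limits for\\
Join-the-Shortest Queue in the super-Halfin-Whitt window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $N$ parallel servers under the Join-the-Shortest Queue (JSQ) policy,
with load $1-\beta N^{-\alpha}$ per server and $\alpha\in(1/2,1)$. Zhao,
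Banerjee and Mukherjee proved that the centered and scaled number of tasks
converges to a two-dimensional Bessel process with drift $-\beta$, and that its
stationary law converges to $\mathrm{Gamma}(2,\beta)$ together with all moments.
We prove these results by applying the generator to a few explicit functions.
A quadratic function cancels the effect of the rapidly fluctuating number of
idle servers, so that no averaging argument is needed. Its exponential
analogue yields a Lyapunov function, which replaces the renewal analysis and
improves the stretched-exponential stationary tail bound to an exponential one.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation.}
Under JSQ, a dispatcher sends each task of a Poisson stream to whichever of $N$
exponential servers currently holds the fewest tasks. The policy is optimal
among dispatching rules~\cite{Winston}, so its behavior near capacity shows
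what it costs to keep $N$ separate queues. Zhao, Banerjee and
Mukherjee~\cite{ZBM} determined this cost when the spare capacity is
$\beta N^{1/2-\varepsilon}$ with $0<\varepsilon<1/2$. The number of tasks in
excess of $N$ is then of order $N^{1/2+\varepsilon}$, and after rescaling it
follows the diffusion
\[
 dX=(1/X-\beta)\,dt+\sqrt2\,dW.
\]
Its stationary mean is $2/\beta$, twice the value for a single shared queue.

Two features make this hard to prove. The term $1/X$ is the time average of the
scaled number of idle servers, which moves much faster than $X$ and has no
limit as a process. In steady state one must also control queues of length
three or more, which are rare but unbounded. In~\cite{ZBM} these difficulties
are met by a long analysis of excursions, crossing times and regeneration
cycles. The purpose of this paper is to show that each can be settled by a short
calculation with the generator.

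\subsection{Literature review.}
In the Halfin-Whitt regime $\varepsilon=0$, the diffusion limit is
two-dimensional and is due to Eschenfeldt and Gamarnik~\cite{EG}.
Braverman~\cite{Braverman} proved tightness of the stationary laws, using
Lyapunov functions built from the fluid model, and Banerjee and
Mukherjee~\cite{BM} found the stationary tails of the limit. At
$\varepsilon=1/2$, Gupta and Walton~\cite{GW} obtained a diffusion limit by
comparing excursions of the number of idle servers with those of M/M/1 queues.
The proof of the process limit in~\cite{ZBM} develops their method. For
$0<\varepsilon<1/2$, the first stationary bounds were given by Liu and
Ying~\cite{LY}, for finite buffers.

The closest work after~\cite{ZBM} is that of You~\cite{You}. It extends the Gamma
limit to a large class of policies that give priority to idle servers, and to
every spare capacity between the orders $1$ and $\sqrt N$. The method combines
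bounds on idleness-weighted occupancy tails, derived from a cubic potential and
a product identity, with an averaging of the idleness. In those directions
\cite{You} goes well beyond the present paper. Its limit theorems do not contain
those of~\cite{ZBM}, however. They give convergence of moments of order less
than two, and process convergence from initial laws bounded by a constant
multiple of the stationary law, which excludes deterministic initial states.
Here we treat JSQ only, with all moments and all the initial states allowed
in~\cite{ZBM}.

\subsection{Our contributions.}
Let $Z$ be the number of tasks minus $N$, and let $I$ be the number of idle
servers. The limit theorems below are those of~\cite{ZBM}. Our contribution is
their proof, together with a sharper tail bound.

\paragraph{(a) Process-level convergence.}
We study $V=Z^2+I(I+1)$ in place of $Z$. The drift of $Z^2$ contains the term
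$2IZ$, which would have to be averaged, and the drift of $I(I+1)$ contains
exactly its negative. What remains is the drift of a squared Bessel process and
an error of order $I^2$, which one more test function shows to be negligible.
The standard diffusion approximation theorem then applies directly. The squared
process has no singularity at the origin, so we need not keep $Z$ away from
zero.

\paragraph{(b) Tightness of the stationary distributions.}
For $z$ slightly larger than $1$, the function $z^Z(z^I+z^{-I-1})$ has negative
drift whenever many servers have a waiting task. Adding an exponential of the
number of tasks in third or later position gives a Lyapunov function on the whole
state space. A single drift inequality then bounds an exponential moment of the
number of waiting tasks and shows that long queues are rare. This argument
also covers $\varepsilon=0$.

\medskip
The general techniques are known. Adding a correction to cancel a fast variable
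is the perturbed test function method~\cite{Kushner}, and passing to the square
of a Bessel-like chain is classical (see~\cite{Lamperti} and
\cite[Chapter~XI]{RY}). Polynomial and exponential test functions are the basis
of the drift and transform methods~\cite{ES,HM,JHM}. A cubic function also plays
a role in~\cite{You}. Condition~\eqref{eq:boundary} below is a discrete form of
the boundary condition used in~\cite{Braverman}. From~\cite[Section~3.2]{ZBM} we
take the observation that tasks in third or later position are created so
rarely that it suffices to know they are removed at rate at least one. No
result of~\cite{ZBM} or~\cite{You} is used in the proofs.

\subsection{Notation and organization.}
We write $\Rightarrow$ for convergence in distribution. For processes this
refers to the Skorohod topology, which amounts to uniform convergence on compact
intervals because our limits are continuous. Section~\ref{sec:main} states the
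results and deduces the stationary limit from the other two theorems.
Section~\ref{sec:gen} contains the generator calculations.
Section~\ref{sec:steady} proves the stationary bounds, and
Section~\ref{sec:process} proves the process limit. The appendix concerns the
endpoint $\varepsilon=0$ and is not needed elsewhere.

\section{Model description and main results}\label{sec:main}

There are $N$ servers, each with an infinite buffer. Service times are
independent exponentials of mean one. Tasks arrive as a Poisson process of rate
$\lambda$, and each joins a shortest queue. Fix $\beta>0$ and
$\varepsilon\in[0,1/2)$, and set
\[
 a=N^{1/2+\varepsilon},\qquad b=N^{1/2-\varepsilon},\qquad
 \delta=\beta b,\qquad \lambda=N-\delta .
\]
We consider only $N$ for which $\lambda>0$. Note that $ab=N$ and
$1\le b\le\sqrt N\le a$.

Let $Q_i$ be the number of servers holding at least $i$ tasks. Suppressing the
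dependence on $N$, put
\[
 I=N-Q_1,\qquad Y=\sum_{i\ge2}Q_i,\qquad R=\sum_{i\ge3}Q_i,\qquad
 Z=\sum_{i\ge1}Q_i-N .
\]
Thus $Y$ counts the waiting tasks, and
\begin{equation}\label{eq:relations}
 Y=Q_2+R,\qquad Z=Y-I .
\end{equation}
The Markov chain $(Q_i)_{i\ge1}$ is irreducible, and it is positive recurrent
because $\lambda<N$ (see, for example,~\cite{Bramson}). The argument $\infty$
denotes its stationary state. The scaled process is
\[
 \XN(t)=Z(N^{2\varepsilon}t)/a,\qquad\text{where } N^{2\varepsilon}=a/b=a^2/N .
\]
The following three theorems correspond to Theorems~2.1, 2.4 and 2.7
of~\cite{ZBM}.

\begin{theorem}\label{thm:process}
Let $\varepsilon\in(0,1/2)$. Suppose that $\XN(0)\Rightarrow X^*$ for a positive
random variable $X^*$, that $I(0)/b$ is tight, and that $\PP(Q_3(0)>0)\to0$.
Then $\XN\Rightarrow X$, where $X$ is the pathwise unique solution of
\begin{equation}\label{eq:sde}
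 dX(t)=\Big(\frac1{X(t)}-\beta\Big)dt+\sqrt2\,dW(t),
\end{equation}
$X(0)$ has the law of $X^*$, and $W$ is a standard Brownian motion independent
of $X(0)$.
\end{theorem}

\begin{theorem}\label{thm:tight}
Let $\varepsilon\in[0,1/2)$. There is $N_0=N_0(\beta,\varepsilon)$ such that the
following hold.
\begin{enumerate}[\normalfont(i)]
\item For $N\ge N_0$, $\E\exp\{\beta Y(\infty)/(5a)\}\le32(2+\beta^2)$. Hence
\[
 \PP\big(\XN(\infty)\ge x\big)\le32(2+\beta^2)e^{-\beta x/5},\qquad x\ge0 .
\]
\item If $\varepsilon>0$, then
$\lim_{\eta\downarrow0}\liminf_{N\to\infty}\PP(\XN(\infty)\ge\eta)=1$.
\item $\sup_N\E\,Q_2(\infty)/a<\infty$.
\item For every $N$, $\E\,I(\infty)=\beta b$, and
$\PP\big(I(\infty)\ge(\beta+2+x)\sqrt N\big)\le e^{-x^2/2}$ for $x\ge0$.
\item For $N\ge N_0$, $\PP(R(\infty)>0)\le16\beta/a$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:interchange}
Let $\varepsilon\in(0,1/2)$. Then $\XN(\infty)$ converges in distribution to the
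$\mathrm{Gamma}(2,\beta)$ law, whose density is $\beta^2xe^{-\beta x}$ on
$(0,\infty)$. For every $p>0$,
\[
 \E|\XN(\infty)|^p\longrightarrow\Gamma(p+2)/\beta^p .
\]
For integer $p$ the same holds without the absolute value.
\end{theorem}

Let $W^{(N)}$ be the stationary waiting time. Little's law gives
$\E W^{(N)}=\E Y(\infty)/\lambda=(a\,\E\XN(\infty)+\delta)/\lambda$, so we also
recover \cite[Corollary~2.8]{ZBM}.

\begin{corollary}
If $\varepsilon\in(0,1/2)$, then $N^{1/2-\varepsilon}\,\E W^{(N)}\to2/\beta$.
\end{corollary}

\begin{remark}[Comparison with the original statements]
The bound in Theorem~\ref{thm:tight}(i) implies the bounds of~\cite{ZBM}, which
have $x^{1/5}$ or $x^{1/44}$ in the exponent. The additional hypothesis there
that $Q_2(0)/a$ is tight follows from those of Theorem~\ref{thm:process}. The
absolute value in Theorem~\ref{thm:interchange} is needed because $\XN(\infty)$
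can be negative. Finally, Theorem~\ref{thm:tight}(ii) is stated in~\cite{ZBM}
for $\varepsilon=0$ as well, although it is used only for $\varepsilon>0$. At
$\varepsilon=0$ it is false, as we show in Appendix~\ref{app}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:interchange}]
Since $-I\le Z\le Y$ and $a\ge\sqrt N$, Theorem~\ref{thm:tight}(i) and (iv) give
\[
 \sup_{N\ge N_0}\E\exp\{\beta|\XN(\infty)|/5\}<\infty .
\]
The sequence $\XN(\infty)$ is therefore tight and all its powers are uniformly
integrable, so it suffices to identify an arbitrary subsequential limit $X^*$.
This limit has finite moments $m_k=\E(X^*)^k$, and it is positive by
Theorem~\ref{thm:tight}(ii).

Start each system in steady state. By Theorem~\ref{thm:tight}(iv) and (v),
Theorem~\ref{thm:process} applies along the subsequence. It yields a solution of
\eqref{eq:sde} such that $X(t)$ has the law of $X^*$ for every $t$. For integers
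$k\ge2$, It\^o's formula gives
\[
 d(X^k)=\big(k^2X^{k-2}-\beta kX^{k-1}\big)dt+\sqrt2\,kX^{k-1}dW .
\]
The stochastic integral is a martingale because $m_{2k-2}<\infty$. Taking
expectations gives $\beta m_{k-1}=km_{k-2}$, and so $m_k=(k+1)!/\beta^k$ for all
$k\ge0$. These are the moments of $\mathrm{Gamma}(2,\beta)$, which is determined
by its moments.
\end{proof}

\section{Generator analysis of the pre-limit process}\label{sec:gen}

The pair $(Z,I)$ makes three kinds of jump:
\[
\begin{array}{lll}
 \text{arrival:} & (Z+1,(I-1)^+) & \text{at rate }\lambda,\\
 \text{departure from a queue of length one:} & (Z-1,I+1) & \text{at rate }N-I-Q_2,\\
 \text{departure from a longer queue:} & (Z-1,I) & \text{at rate }Q_2 .
\end{array}
\]
Let $\cL$ be the generator of the full chain. We choose test functions $f(Z,I)$
whose formulas make sense at $I=-1$ and satisfy
\begin{equation}\label{eq:boundary}
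 f(k,-1)=f(k,0)\qquad\text{for all integers }k .
\end{equation}
For such functions an arrival may be treated as a jump to $(Z+1,I-1)$ even when
$I=0$, so no boundary term appears in $\cL f$. The functions $Z$ and
\[
 V=Z^2+I(I+1),\qquad H=\frac{I(I+1)(I+2)}3,\qquad
 F=\frac{z^{Z+I+3}+z^{Z-I+2}}{z^2-1}\quad(z>1)
\]
all satisfy \eqref{eq:boundary}. We also use $G=z^{R+1}/(z-1)$ and the
abbreviation $J=1+z^2+\dots+z^{2I}$.

\begin{lemma}\label{lem:gen}
In every state, with $C_\beta=2+(\beta+1)^2/4$,
\begin{align}
 \cL Z&=I-\delta,\label{eq:LZ}\\
 \cL V&=4N-2\delta Z-4I^2+2IR+(2\delta-3)I-\delta-2Q_2,\label{eq:LV}\\
 \cL H&\le C_\beta N(I+1)-\sqrt N\,I^2,\label{eq:LH}\\
 \cL F&=z^{Y-2I}\big[I-(N-\lambda z^2)-(z-1)Q_2J\big],\label{eq:LF}\\
 \cL G&=\lambda z^{R+1}\ind\{Q_2=N\}-Q_3z^R.\label{eq:LG}
\end{align}
\end{lemma}

\begin{proof}
Identity \eqref{eq:LZ} is immediate. In the order listed above, the three jumps
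change $V$ by
\begin{equation}\label{eq:jumps}
 2Z-2I+1,\qquad -2Z+2I+3,\qquad -2Z+1 .
\end{equation}
Therefore
\begin{align*}
 \cL V&=(N-\delta)(2Z-2I+1)+(N-I)(-2Z+2I+3)-2Q_2(I+1)\\
      &=4N-2\delta Z+2I(Z-Q_2)-2I^2+(2\delta-3)I-\delta-2Q_2 .
\end{align*}
By \eqref{eq:relations}, $Z-Q_2=R-I$, and \eqref{eq:LV} follows. Next,
\[
 \cL H=(N-I-Q_2)(I+1)(I+2)-\lambda I(I+1)\le(I+1)(2N+\delta I-I^2).
\]
This gives \eqref{eq:LH}, because $\delta I-I^2\le(\delta+\sqrt N)^2/4-\sqrt N I$
and $\delta\le\beta\sqrt N$.

Since $Z+I=Y$ and $Z-I=Y-2I$, the three jumps change $F$ by $z^{Y-2I}$ times
\[
 z^2,\qquad -1,\qquad -\frac{z^{2I+2}+z}{z+1}=-1-(z-1)J .
\]
Weighting these by the rates gives \eqref{eq:LF}. Finally, $R$ increases by one
exactly when an arrival finds $Q_2=N$, and it decreases by one at rate $Q_3$.
This gives \eqref{eq:LG}.
\end{proof}

\section{Steady state analysis}\label{sec:steady}

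\subsection{A Lyapunov function.}
Take $z=1+s$ with $s=\delta/(4N)<1/4$, and let $c=1/(2+\beta^2)$. We will use
\begin{equation}\label{eq:z}
 N-\lambda z^2\ge\frac\delta2,\qquad
 \log z\ge\frac{4s}5=\frac{\delta}{5N}=\frac\beta{5a} .
\end{equation}
The first inequality is $(1-x)(1+x/4)^2\le1-x/2$ at $x=\delta/N$. The second
follows from $\log(1+s)\ge s/(1+s)$.

\begin{prop}\label{prop:lyap}
Let $U=F+17NG$. For all sufficiently large $N$, in every state,
\begin{equation}\label{eq:lyap}
 \cL U\le 8(I+\delta)-\frac{c\delta}2\,z^Y-N\ind\{R>0\}.
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $sQ_2\ge2$. Since $J\ge I+1$, the bracket in \eqref{eq:LF} is
at most $-(\delta/2+J)$. Since $z^2-1\le3s$ and $\delta s\le\beta^2/4$, we also
have
\[
 \delta z^{2I}\le\delta z^{2I+2}=\delta+\delta(z^2-1)J
 \le\delta+\beta^2J\le\frac{\delta/2+J}c .
\]
Hence $\cL F\le-c\delta z^Y$. Suppose next that $sQ_2<2$. Then
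$z^Y=z^{Q_2}z^R\le e^2z^R\le8z^R$, and \eqref{eq:LF} gives $\cL F\le Iz^Y$. In
both cases, therefore,
\[
 \cL F+c\delta z^Y\le8(I+\delta)z^R\le8(I+\delta)+16Nz^R\ind\{R>0\}.
\]

If $Q_2=N$, then $R=Y-N$, and if $R>0$, then $Q_3\ge1$. As $\lambda z\le N$,
\eqref{eq:LG} and \eqref{eq:z} give
\[
 \cL G\le Ne^{-\delta/5}z^Y-z^R\ind\{R>0\}.
\]
Combining the last two displays,
\[
 \cL U\le8(I+\delta)-\big(c\delta-17N^2e^{-\delta/5}\big)z^Y-Nz^R\ind\{R>0\}.
\]
Since $\delta$ grows as a power of $N$, we have $17N^2e^{-\delta/5}\le c\delta/2$
for large $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tight}.}
In this subsection and in the appendix, variables without a time argument are
stationary. The stationary flows into and out of any set of states are equal.
For the sets $\{Z\le k\}$ and $\{I\le k\}$ this says
\begin{align}
 \lambda\,\PP(Z=k)&=\E[N-I;\,Z=k+1],\label{eq:cutZ}\\
 \lambda\,\PP(I=k+1)&=\E[N-I-Q_2;\,I=k],\qquad k\ge0.\label{eq:cutI}
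\end{align}

\emph{Part} (iv). Summing \eqref{eq:cutZ} over $k$ gives $\E I=\delta$. Summing
\eqref{eq:cutI} over $k\ge i$ gives
$\lambda\PP(I\ge i+1)\le(N-i)\PP(I\ge i)$ for $0\le i\le N$. At
$i=\lceil\delta\rceil+j$ with $j\ge0$ we have
$(N-i)/\lambda\le1-j/\lambda\le e^{-j/N}$. By induction,
\[
 \PP(I\ge\lceil\delta\rceil+k)\le e^{-k(k-1)/(2N)},\qquad k\ge0 .
\]
Take $k=\lceil(\beta+2+x)\sqrt N\rceil-\lceil\delta\rceil$, which is at least
$x\sqrt N+1$.

\emph{Part} (ii). By \eqref{eq:cutZ},
$\PP(Z=k+j)\ge(\lambda/N)^j\PP(Z=k)$ for $j\ge0$. Summing over $j$ shows that
$\PP(Z=k)\le\delta/N=\beta/a$ for every $k$. Since $Z\ge-I$,
\[
 \PP(Z<\eta a)\le\PP(I>\eta a)+\PP(|Z|\le\eta a)
 \le\frac{\delta}{\eta a}+(2\eta a+1)\frac\beta a .
\]
When $\varepsilon>0$ the right side tends to $2\beta\eta$.

\emph{Parts} (i), (iii) \emph{and} (v). We use the usual Foster-Lyapunov
argument~\cite{MT}. Let $N_0$ be such that \eqref{eq:lyap} holds for $N\ge N_0$,
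and write that inequality as $\cL U\le g-f$ with $g=8(I+\delta)$. Then $f$, $g$
and $U$ are nonnegative, and $g$ is bounded. Start from the empty state, apply
Dynkin's formula up to time $t$ or the first time $Z=n$, whichever is earlier,
and let $n\to\infty$. This gives
\[
 \int_0^t\E f(u)\,du\le U(0)+\int_0^t\E g(u)\,du .
\]
Divide by $t$ and let $t\to\infty$. Ergodicity and Fatou's lemma show that the
stationary mean of $f$ is at most that of $g$, that is,
\[
 \frac{c\delta}2\,\E z^Y+N\,\PP(R>0)\le16\delta .
\]
This proves (v), and by \eqref{eq:z} and $Z\le Y$ it proves (i). Part (iii)
follows from (i) and $Q_2\le Y$ when $N\ge N_0$, and from $Q_2\le N$ for the
finitely many other $N$. \qed

\section{Proof of the process-level limit}\label{sec:process}

Throughout this section $\varepsilon\in(0,1/2)$, so that $\sqrt N/a\to0$ and
$a/N\to0$. We prove convergence of
\[
 \xi_N(t)=V(N^{2\varepsilon}t)/a^2
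\]
and then take square roots. The two processes are related through
\begin{equation}\label{eq:root}
 0\le\sqrt V-Z\le3I+1,
\end{equation}
which follows from $|Z|\le\sqrt V\le|Z|+I+1$ and $Z\ge-I$.

\subsection{The limiting equation.}
Put $\mu(v)=4-2\beta\sqrt{v^+}$ and $\sigma(v)=\sqrt{8v^+}$, and consider
\begin{equation}\label{eq:square}
 d\xi=\mu(\xi)\,dt+\sigma(\xi)\,dW .
\end{equation}

\begin{lemma}\label{lem:sde}
For every initial law, \eqref{eq:square} has a weak solution, unique in law.
For $X(0)>0$, equation \eqref{eq:sde} has a pathwise unique solution. This
solution stays positive, and $X^2$ solves \eqref{eq:square}.
\end{lemma}

\begin{proof}
The coefficients of \eqref{eq:square} are continuous with at most linear growth,
so a weak solution exists \cite[Theorem~5.3.10]{EK}. For uniqueness we recall the
Yamada-Watanabe argument. Let $\Delta$ be the difference of two solutions with
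the same initial value and Brownian motion. Since
$|\sigma(v)-\sigma(v')|^2\le8|v-v'|$, the local time of $\Delta$ at zero vanishes
\cite[Corollary~IX.3.4]{RY}. Since $\mu$ is nonincreasing, Tanaka's formula bounds
$|\Delta|$ by a local martingale started at zero. That local martingale is
nonnegative and hence zero. Pathwise uniqueness follows, and it implies
uniqueness in law \cite[Theorem~IX.1.7]{RY}.

The drift in \eqref{eq:sde} is locally Lipschitz on $(0,\infty)$, which gives a
pathwise unique solution until that interval is left. If $\beta$ is replaced by
$0$, then $X/\sqrt2$ is a two-dimensional Bessel process, which neither hits zero
nor explodes. By Girsanov's theorem the same holds for every $\beta$. Finally,
It\^o's formula gives $d(X^2)=(4-2\beta X)\,dt+\sqrt8\,X\,dW$.
\end{proof}

We use the following one-dimensional case of the diffusion approximation theorem.

\begin{theorem}[{\cite[Theorem~7.4.1]{EK}}]\label{thm:EK}
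Let $\mu,\sigma$ be continuous functions for which \eqref{eq:square} has, for
every initial law, a weak solution that is unique in law. Let $\xi_N$ be
c\`adl\`ag, and let $B_N,A_N$ be continuous with $A_N$ nondecreasing. Suppose that
$\xi_N-B_N$ and $(\xi_N-B_N)^2-A_N$ are local martingales. For $r,T>0$, let
$T_N=T\wedge\inf\{t:|\xi_N(t)|\vee|\xi_N(t-)|\ge r\}$. Suppose that, for all $r$
and $T$, $\E\sup_{t\le T_N}|\xi_N(t)-\xi_N(t-)|^2\to0$ and
\begin{equation}\label{eq:EK}
 \sup_{t\le T_N}\Big|B_N(t)-\int_0^t\mu(\xi_N(u))\,du\Big|
 +\sup_{t\le T_N}\Big|A_N(t)-\int_0^t\sigma^2(\xi_N(u))\,du\Big|
 \longrightarrow0
\end{equation}
in probability. If $\xi_N(0)\Rightarrow\nu$, then $\xi_N$ converges in
distribution to the solution of \eqref{eq:square} with initial law $\nu$.
\end{theorem}

\subsection{Bounds on the idleness process.}
Under the hypotheses of Theorem~\ref{thm:process}, we have $I(0)\le\sqrt N$ and
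$R(0)=0$ with probability tending to one. On the complementary event, replace
the initial state by the state with one task at each server. This changes the
law of the process by $o(1)$ in total variation, so we may assume that
$I(0)\le\sqrt N$ and $R(0)=0$ surely.

Fix $r,T>0$. Below, $C$ denotes constants that depend only on $\beta,r,T$, and
$N$ is large. In the original time scale, let
\[
 \tau=N^{2\varepsilon}T_N=(Ta^2/N)\wedge\inf\{u:V(u)\ge ra^2\}.
\]
Before $\tau$, both $|Z|$ and $I$ are at most $\sqrt r\,a$, so
$Q_2\le Z+I\le2\sqrt r\,a<N$. No arrival can then increase $R$. Thus
\begin{equation}\label{eq:before}
 R=0\quad\text{and}\quad|Z|+I+Q_2\le Ca\qquad\text{on }[0,\tau).
\end{equation}

\begin{lemma}\label{lem:idle}
For every $\eta>0$,
\[
 \E\int_0^\tau(I+1)\,du\le Ca,\qquad
 \E\int_0^\tau I^2\,du\le Ca\sqrt N,\qquad
 \PP\Big(\sup_{u\le\tau}I(u)\ge\eta a\Big)\le\frac{CN}{\eta^3a^2}.
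\]
\end{lemma}

\begin{proof}
Let $\rho\le\tau$ be a stopping time. Then $\rho\le Ta/b$, and
$Z(\rho)-Z(0)\le Ca$ by \eqref{eq:before}. Dynkin's formula and \eqref{eq:LZ} give
\[
 \E\int_0^\rho(I+1)\,du=\E[Z(\rho)-Z(0)]+(\delta+1)\E\rho\le Ca .
\]
Since $H(0)\le CN^{3/2}\le CNa$, Dynkin's formula and \eqref{eq:LH} then give
\[
 \tfrac13\,\E I(\rho)^3+\sqrt N\,\E\int_0^\rho I^2\,du\le CNa .
\]
For the first two claims take $\rho=\tau$. For the third take
$\rho=\tau\wedge\inf\{u:I(u)\ge\eta a\}$ and apply Markov's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:process}.}
Let $D$ be the sum of the squares of the three jumps in \eqref{eq:jumps},
weighted by their rates. Set
\[
 B_N(t)=\frac1{a^2}\int_0^{N^{2\varepsilon}t}\cL V\,du,\qquad
 A_N(t)=\frac1{a^4}\int_0^{N^{2\varepsilon}t}D\,du .
\]
Then $\xi_N-B_N$ is a martingale with predictable quadratic variation $A_N$. By
\eqref{eq:jumps} and \eqref{eq:before}, the jumps of $\xi_N$ up to time $T_N$ are
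at most $C/a$. It remains to check \eqref{eq:EK}.

\emph{The drift.} Since $N\beta/a=\delta$, a change of variables gives
\[
 \int_0^t\mu(\xi_N(u))\,du
 =\frac1{a^2}\int_0^{N^{2\varepsilon}t}\big(4N-2\delta\sqrt V\big)du .
\]
By \eqref{eq:LV}, \eqref{eq:root}, \eqref{eq:before} and
$\delta I\le\delta^2+I^2$,
\[
 \big|\cL V-(4N-2\delta\sqrt V)\big|\le C(I^2+b^2+a)\qquad\text{on }[0,\tau).
\]
By Lemma~\ref{lem:idle} and $\tau\le Ta^2/N$, the first supremum in
\eqref{eq:EK} has expectation at most
\[
 C\Big(\frac{\sqrt N}a+\frac{b^2}N+\frac aN\Big)\longrightarrow0 .
\]

\emph{The variance.} Similarly,
\[
 \int_0^t\sigma^2(\xi_N(u))\,du=\frac1{a^4}\int_0^{N^{2\varepsilon}t}8NV\,du .
\]
Each jump in \eqref{eq:jumps} is within $2I+3$ of $2Z$ or of $-2Z$. On $[0,\tau)$
its square is therefore within $Ca(I+1)$ of $4V$. The total jump rate is
$2N-\delta-I$, and $(\delta+I)V\le Ca^3$ on $[0,\tau)$. Hence
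\[
 |D-8NV|\le CNa(I+1)+Ca^3\qquad\text{on }[0,\tau).
\]
By Lemma~\ref{lem:idle}, the second supremum in \eqref{eq:EK} has expectation at
most $C(N/a^2+a/N)\to0$.

\emph{Conclusion.} By \eqref{eq:root} and $I(0)\le\sqrt N$, we have
$\xi_N(0)\Rightarrow(X^*)^2$. Theorem~\ref{thm:EK} and Lemma~\ref{lem:sde} now give
$\xi_N\Rightarrow X^2$, and hence $\sqrt{\xi_N}\Rightarrow X$. By \eqref{eq:root}
and Lemma~\ref{lem:idle}, for every $\eta>0$,
\[
 \PP\Big(\sup_{t\le T}\big|\sqrt{\xi_N(t)}-\XN(t)\big|>3\eta+\frac1a\Big)
 \le\PP\Big(\sup_{t\le T}\xi_N(t)\ge r\Big)+\frac{CN}{\eta^3a^2}.
\]
Let $N\to\infty$ and then $r\to\infty$. The right side tends to zero because
$(\xi_N)$ is tight. Therefore $\XN\Rightarrow X$. \qed

\appendix
\section{The endpoint $\varepsilon=0$}\label{app}

The restriction $\varepsilon>0$ in Theorem~\ref{thm:tight}(ii) cannot be removed.

\begin{prop}
If $\varepsilon=0$, then $\limsup_{N\to\infty}\PP(\XN(\infty)\ge0)<1$.
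\end{prop}

\begin{proof}
Suppose not. By Theorem~\ref{thm:tight}(i) and (iv), the stationary pairs
$(Z,I)/\sqrt N$ then have a subsequential limit $(X^*,K)$ such that $X^*\ge0$,
$\E X^*<\infty$, and $\PP(K>\beta+2+x)\le e^{-x^2/2}$ for $x\ge0$.

Fix $\theta>0$ and let $w=e^{-\theta/\sqrt N}$. Multiplying \eqref{eq:cutZ} by
$w^{k+1}$ and summing over $k$ gives
\[
 \E[Iw^Z]=(N-\lambda w)\E w^Z\ge N(1-w)\E w^Z .
\]
Divide by $\sqrt N$. Since $w^Z\le e^{\theta I/\sqrt N}$, the Gaussian bound in
Theorem~\ref{thm:tight}(iv) lets us pass to the limit, and we obtain
$\E[Ke^{-\theta X^*}]\ge\theta\,\E e^{-\theta X^*}$. Split the left side according
to whether $K>\theta/2$. Using $X^*\ge0$ and then Jensen's inequality,
\[
 \E[K;\,K>\theta/2]\ge\frac\theta2\,\E e^{-\theta X^*}
 \ge\frac\theta2\,e^{-\theta\E X^*}.
\]
The left side is $O(e^{-\theta^2/9})$ as $\theta\to\infty$, a contradiction.
\end{proof}

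\end{document}
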